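\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=(\alph*)}
\usepackage{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
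\newcommand{\fr}{\mathfrak{r}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sc}{\operatorname{Spec}^{\mathrm{cons}}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\mm}{/\!\!/}

\title{Separating geometric points of ring spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we show that the constructible spectrum of an $\bE_\infty$-ring, in the sense of Burklund, Schlank and Yuan, need not be Hausdorff. The failure already occurs for the free $\bE_\infty$-ring on one generator, and for free rings on classes of degree zero we determine exactly which rational points can be separated. It is caused by nilpotent elements in the geometric points of odd characteristic $p$, whose largest possible exponent we prove to be $p$. As a consequence, we characterize the base rings over which the comparison map to the Zariski spectrum is always continuous.
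\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context and main results}

Two distinct geometric points of an affine scheme are told apart by a function which vanishes at one of them and is invertible at the other. Both conditions are closed in the constructible topology, which is therefore Hausdorff. Burklund, Schlank and Yuan \cite{BSY} carried this topology over to higher algebra. They replace algebraically closed fields by \emph{Nullstellensatzian} $\bE_\infty$-rings, and assemble the maps from a given $\bE_\infty$-ring $R$ to such rings into a space $\Sc(R)$, the \emph{constructible spectrum} of $R$.

Their general theory shows that $\Sc(R)$ is compact and $T_1$. For rational rings, and for the variant formed in $T(n)$-local rings, they identify the Nullstellensatzian objects with Lubin--Tate theories and deduce that the constructible spectrum is Hausdorff. For $\bF_2$-algebras the same conclusion follows from work of Riedel \cite{Riedel}. This leaves the following question, which to our knowledge has remained open:
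\begin{center}
\emph{Is the constructible spectrum of every $\bE_\infty$-ring Hausdorff?}
\end{center}

Our first main result answers it in the negative. For an $\bE_\infty$-ring $R$, let $\cP(R)$ be the set of odd primes $p$ with $R\otimes\bF_p\neq 0$, and let $R\{x\}$ be the free $\bE_\infty$-$R$-algebra on a class of degree zero.

\begin{thmx}\label{thmx:main}
If $\cP(R)$ is infinite, then $\Sc(R\{x\})$ is not Hausdorff.
\end{thmx}

This applies to $R=\bS$, $\bZ$, $\mathrm{ku}$ or $\mathrm{MU}$, also after inverting finitely many primes. In the terminology of \cite[Appendix~A]{BSY}, the category of $\bE_\infty$-rings is weakly spectral but not spectral.

The points which we fail to separate are rational, although the rational points on their own form a Hausdorff space. For $R=\bS\{x_1,\dots,x_n\}$ they are the points $[\fp]$ attached to the prime ideals $\fp$ of $\bQ[x_1,\dots,x_n]$, and we can say precisely what happens.

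\begin{thmx}\label{thmx:free}
Two rational points $[\fp]$ and $[\fq]$ have disjoint neighbourhoods in $\Sc(\bS\{x_1,\dots,x_n\})$ if and only if $\fp+\fq=(1)$. In particular, every continuous map from this space to a Hausdorff space is constant on the rational points.
\end{thmx}

Riedel \cite{Riedel} discovered that, for odd $p$, there are non-zero $\bE_\infty$-$\bF_p$-algebras with no map to a ring whose $\pi_0$ is a field. Nullstellensatzian rings of odd characteristic can therefore contain nilpotent elements. The two theorems above rest on the fact that the exponents of these elements are unbounded as $p$ grows. We determine the exact bound.

\begin{thmx}\label{thmx:exponent}
Let $p$ be an odd prime.
\begin{enumerate}
\item If $L$ is a Nullstellensatzian $\bE_\infty$-ring of characteristic $p$, then every non-unit $x\in\pi_0L$ satisfies $x^p=0$.
\item There is such a ring $L$ and a non-unit $x\in\pi_0L$ with $x^{p-1}\neq0$.
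\end{enumerate}
\end{thmx}

A geometric point of $A$ determines a prime ideal of $\pi_0A$, which gives a comparison map $\rho_A\colon\Sc(A)\to\Spec(\pi_0A)$. Theorem~\ref{thmx:exponent} leads to a dichotomy for its continuity.

\begin{thmx}\label{thmx:comparison}
For an $\bE_\infty$-ring $R$, the following are equivalent.
\begin{enumerate}
\item The set $\cP(R)$ is finite.
\item For every $R$-algebra $A$, the map $\rho_A$ is continuous for the constructible topology on $\Spec(\pi_0A)$.
\item For $A=R\{x\}$, the map $\rho_A$ is continuous for the Zariski topology on $\Spec(\pi_0A)$.
\end{enumerate}
\end{thmx}

If $\cP(R)$ is empty, then all $R$-algebras have Hausdorff constructible spectrum (Remark~\ref{rem:empty}). We do not decide whether this remains true when $\cP(R)$ is finite and non-empty. In that case Theorem~\ref{thmx:comparison} shows that two inseparable points must lie in the same fiber of $\rho_A$.

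\subsection{Methodology}

\subsubsection*{Ultraproducts and essential nilpotents}
As in \cite[Appendix~A]{BSY}, limits in the constructible spectrum are computed by ultraproducts of Nullstellensatzian rings. For rational rigid 2-rings, Barthel, Hyslop and Ramzi \cite[Section~7]{BHR} used this to translate the Hausdorff property into a uniform bound on tensor nilpotence. For $\bE_\infty$-rings, we show that uniformity already fails for elements of $\pi_0$.

Call a homotopy class of a ring \emph{essential} if it is non-zero in every non-zero algebra over that ring. In the mod $p$ cochains of an elementary abelian group, a composite of Milnor primitives sends the product of all exterior generators to a non-zero polynomial. Once this polynomial is inverted, the product is essential. A sum of $p-1$ disjoint quadratic monomials in the exterior generators then has essential $(p-1)$-st power and vanishing $p$-th power. In an ultraproduct over $p$, these sums give an element of a rational ring which is neither nilpotent nor invertible. Such an element can be killed and it can be inverted, and the two choices give distinct limits.

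\subsubsection*{Killing $p$-th powers}
For the upper bound in Theorem~\ref{thmx:exponent}, we show that the $p$-th power of a nilpotent class is never essential. Killing a class in an $\bE_\infty$-manner also kills all of its Dyer--Lashof operations. At the prime $2$ the resulting quotient is an infinite Koszul complex; see \cite{Riedel} and \cite[Section~8]{BHR}. At odd primes there are exterior generators as well, and we collect them into free $\bE_2$-algebras. On a $p$-th power they all vanish, so they contribute only split factors to the quotient.

\subsection{Structure of the document}

The first part contains the counterexample. Section~\ref{sec:prelim} collects what we need about constructible spectra, Section~\ref{sec:essential} constructs the essential nilpotents, and Section~\ref{sec:ultra} proves Theorems~\ref{thmx:main} and~\ref{thmx:free}. The second part concerns bounded characteristic. Theorem~\ref{thmx:exponent} is proved in Section~\ref{sec:exponent} and Theorem~\ref{thmx:comparison} in Section~\ref{sec:comparison}.

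\subsection{Conventions and notation}

We use the language of \cite{HA}. Unless stated otherwise, \emph{ring} and \emph{algebra} mean $\bE_\infty$-ring and $\bE_\infty$-algebra, and ordinary commutative rings are regarded as discrete $\bE_\infty$-rings. An $R$-algebra is \emph{compact} if it is a compact object of the category of $R$-algebras. For $a\in\pi_*R$, we write $R/a$ for the cofiber of multiplication by $a$. For $a\in\pi_0R$, we write
\[
R\mm a=R\otimes_{\bS\{z\}}\bS,
\]
where $z$ is sent to $a$ on the left and to $0$ on the right. If $R$ is rational, then $R\mm a\simeq R/a$ as $R$-modules, because $\bQ\{z\}=\bQ[z]$. Two points of a space are \emph{inseparable} if they do not have disjoint neighbourhoods.

\part{A Non-Hausdorff Constructible Spectrum}

\section{Preliminaries on Constructible Spectra}\label{sec:prelim}

The general results of this section are due to Burklund, Schlank and Yuan \cite[Appendix~A]{BSY}. We include short proofs of the lemmas in the form in which we use them.

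\subsection{Nullstellensatzian rings}

\begin{definition}[{\cite[Definition~1.1]{BSY}}]
A non-zero ring $L$ is \emph{Nullstellensatzian} if every non-zero compact $L$-algebra admits an $L$-algebra map to $L$.
\end{definition}

\begin{lemma}\label{lem:basic}
Let $L$ be Nullstellensatzian.
\begin{enumerate}
\item If $B$ and $B'$ are non-zero $L$-algebras, then $\pi_*L\to\pi_*B$ is injective and $B\otimes_LB'\neq0$.
\item Every homogeneous element of $\pi_*L$ is nilpotent or invertible.
\item Either $L$ is rational, or exactly one prime $p$ is nilpotent in $\pi_0L$. In the second case $L\otimes\bF_p\neq0$, and we say that $L$ has \emph{characteristic $p$}.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $B$ as a filtered colimit of compact $L$-algebras $B_j$. Each $B_j$ is non-zero and hence retracts onto $L$. Thus $\pi_*B'\to\pi_*(B_j\otimes_LB')$ is injective for all $j$, and the same holds in the colimit. This proves both claims of (a). For (b), the algebra $L[x^{-1}]$ is compact, so it is zero or maps to $L$. The first claim of (c) follows from (b). Finally, the kernel of the integral Hurewicz map of an $\bE_\infty$-ring consists of nilpotent elements \cite{MNN}. Hence $L\otimes\bZ\neq0$, and since $p$ is nilpotent there, its cofiber $L\otimes\bF_p$ is non-zero.
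\end{proof}

\begin{theorem}[{\cite[Appendix~A]{BSY}}]\label{thm:BSY}
Every non-zero ring maps to a Nullstellensatzian ring. For a ring $R$, let $\Sc(R)$ be the set of classes $[L]$ of Nullstellensatzian $R$-algebras, where $[L]=[L']$ if and only if $L\otimes_RL'\neq0$. The subsets
\[
Z(A)=\{[L]: A\otimes_RL\neq0\},
\]
as $A$ ranges over the $R$-algebras, are the closed sets of a compact $T_1$ topology on $\Sc(R)$.
\end{theorem}

A map $A\to A'$ gives an inclusion $Z(A')\subseteq Z(A)$. For a filtered colimit we have $Z(\colim A_j)=\bigcap Z(A_j)$, since the equation $1=0$ holds in a filtered colimit only if it holds at some stage.

\begin{example}\label{ex:fields}
Suppose that $K$ is an $R$-algebra and that $\pi_*K$ is a graded field. Every $K$-module is then free, so two non-zero $K$-algebras have non-zero tensor product over $K$, and hence over $R$. Thus $Z(K)$ is a single point. In particular, if $R\to A$ is a map to a discrete ring, each prime $\fp$ of $A$ gives a point $[\fp]\in\Sc(R)$, defined by $Z(\kappa(\fp))=\{[\fp]\}$.

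For $R=\bS\{x_1,\dots,x_n\}$ and $A=R\otimes\bQ=\bQ[x_1,\dots,x_n]$, distinct primes give distinct points, and every rational point $[L]$ arises in this way. Indeed, let $\fp$ be the preimage of the nilradical of $\pi_0L$. Then $L$ is an $A_\fp$-algebra, and $L\otimes_A\kappa(\fp)$ is the Koszul complex of $L$ on a regular system of parameters of $A_\fp$. It is non-zero because these parameters are nilpotent in $\pi_0L$.
\end{example}

\subsection{Limits and ultraproducts}

For an ultrafilter $\cU$ on a set $I$ and rings $L_i$, put
\[
\prod\nolimits_\cU L_i=\colim_{S\in\cU}\prod_{i\in S}L_i.
\]
Its $n$-th homotopy group is the ultraproduct of the groups $\pi_nL_i$.

\begin{lemma}\label{lem:limits}
Let $(L_i)_{i\in I}$ be Nullstellensatzian $R$-algebras and let $L=\prod_\cU L_i$. The set of limits of the points $[L_i]\in\Sc(R)$ along $\cU$ is $Z(L)$. In particular, any two points of $Z(L)$ are inseparable.
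\end{lemma}

\begin{proof}
The set of limits is the intersection of all closed sets which contain $[L_i]$ for $\cU$-almost all $i$. The sets $Z(\prod_{i\in S}L_i)$ with $S\in\cU$ are of this kind, and their intersection is $Z(L)$.

Conversely, suppose that $Z(A)$ contains $[L_i]$ for all $i$ in some $S\in\cU$. Write $A$ as a filtered colimit of compact $R$-algebras $A_j$. For $i\in S$, the $L_i$-algebra $A_j\otimes_RL_i$ is compact and non-zero, so there is an $R$-algebra map $A_j\to L_i$. These maps combine to a map $A_j\to L$. Hence $Z(L)\subseteq\bigcap_jZ(A_j)=Z(A)$.
\end{proof}

\section{Essential Nilpotent Elements}\label{sec:essential}

Throughout this section, $p$ is an odd prime. Our goal is the following statement.

\begin{proposition}\label{prop:essential}
There is a non-zero $\overline{\bF}_p$-algebra $T_p$ with elements $s,t\in\pi_0T_p$ such that $s^p=t^p=0$ and $s^{p-1}t^{p-1}$ is essential.
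\end{proposition}

Recall that the homotopy groups of an $\bE_\infty$-$\bF_p$-algebra carry natural operations $Q^i$ and $\beta Q^i$ for $i\in\bZ$, of degrees $2i(p-1)$ and $2i(p-1)-1$. On the cochains $\bF_p^X$ of a space, they agree up to non-zero scalars with the Steenrod operations $P^{-i}$ and $\beta P^{-i}$; see \cite{May70} and \cite{BMMS}.

\begin{construction}
Let $r\geq1$ and let $B_r=\bF_p^{B(\bZ/p)^r}$, so that
\[
\pi_{-*}B_r=\Lambda(y_1,\dots,y_r)\otimes\bF_p[u_1,\dots,u_r],\qquad \beta y_i=u_i.
\]
Consider the Moore determinant
\[
\Delta=\det\bigl(u_i^{p^{j}}\bigr)_{1\leq i\leq r,\ 0\leq j<r}.
\]
Its terms are distinct monomials, so it is a non-zero homogeneous polynomial, and it is divisible by $u_1$. Hence $B_r[\Delta^{-1}]$ is a non-zero ring in which $u_1$ is invertible.
\end{construction}

The computation in the next proof is classical. It belongs to Serre's study of ideals which are stable under Steenrod operations \cite{Serre}, and to M\`ui's work on modular invariants \cite{Mui}.

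\begin{lemma}\label{lem:top}
The class $y_1\cdots y_r$ is essential in $B_r[\Delta^{-1}]$.
\end{lemma}

\begin{proof}
Let $A$ be a non-zero $B_r[\Delta^{-1}]$-algebra, and let $J$ be the kernel of $\pi_*B_r\to\pi_*A$. By naturality, $J$ is stable under all $P^i$ and $\beta P^i$. Since $P^0$ is the identity on the cohomology of a space, $J$ is stable under $\beta$, and hence under the whole Steenrod algebra.

The Milnor primitives $q_j$ are graded derivations with $q_j(y_i)=u_i^{p^j}$ and $q_j(u_i)=0$ \cite{Milnor}. Therefore
\[
q_0q_1\cdots q_{r-1}(y_1\cdots y_r)=\pm\Delta.
\]
As $\Delta$ is invertible in the non-zero ring $A$, it does not lie in $J$. So neither does $y_1\cdots y_r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:essential}]
Take $r=4(p-1)$ and $T_p=\overline{\bF}_p\otimes_{\bF_p}B_r[\Delta^{-1}]$. The elements $e_i=u_1^{-1}y_{2i-1}y_{2i}$ lie in the commutative ring $\pi_0T_p$ and square to zero. Put
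\[
s=e_1+\dots+e_{p-1},\qquad t=e_p+\dots+e_{2p-2}.
\]
Then $s^p=t^p=0$ and
\[
s^{p-1}t^{p-1}=((p-1)!)^2\,u_1^{-2(p-1)}\,y_1\cdots y_r.
\]
This is a unit times the class of Lemma~\ref{lem:top}, so it is essential.
\end{proof}

\section{The Limit of Large Primes}\label{sec:ultra}

\subsection{Two distinct limits}

\begin{notation}\label{not:L}
Fix an infinite set $\cP$ of odd primes and a non-principal ultrafilter $\cU$ on it. For each $p\in\cP$ choose a Nullstellensatzian $T_p$-algebra $L_p$, and let
\[
L=\prod\nolimits_\cU L_p.
\]
Every non-zero integer is invertible in almost all $L_p$, so $L$ is rational. We again write $s,t\in\pi_0L$ for the elements given by $s$ and $t$ in each factor.
\end{notation}

\begin{lemma}\label{lem:axes}
The modules $(L/s)[t^{-1}]$ and $(L/t)[s^{-1}]$ are non-zero.
\end{lemma}

\begin{proof}
If the first one vanishes, then $t^m\in s\cdot\pi_0L$ for some $m\geq0$. Hence there is a prime $p>m$ in $\cP$ and an element $b\in\pi_0L_p$ with $t^m=sb$. Multiplying by $s^{p-1}t^{p-1-m}$ gives $s^{p-1}t^{p-1}=0$ in $\pi_0L_p$, contradicting Proposition~\ref{prop:essential}. The second case is symmetric.
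\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmx:main}]
Take $\cP=\cP(R)$. For $p\in\cP$, the ring
\[
R\otimes T_p\simeq(R\otimes\bF_p)\otimes_{\bF_p}T_p
\]
is non-zero, so we may choose $L_p$ to be a Nullstellensatzian algebra over it. We make $L_p$ an $R\{x\}$-algebra by sending $x$ to $s$.

By Lemma~\ref{lem:axes} and the rationality of $L$, the $L$-algebras $L[s^{-1}]$ and $L\mm s$ are non-zero. Choose Nullstellensatzian algebras $L'$ and $L''$ over them. The class $x$ is invertible in $L'$ and zero in $L''$, so $L'\otimes_{R\{x\}}L''=0$. Thus $[L']$ and $[L'']$ are distinct points of $Z(L)$. By Lemma~\ref{lem:limits}, both are limits of the points $[L_p]$ along $\cU$.
\end{proof}

\begin{remark}
By \cite[Section~6]{BHR}, the constructible spectrum of the rigid 2-ring $\mathrm{Perf}(A)$ agrees with $\Sc(A)$. Theorem~\ref{thmx:main} thus also gives rigid 2-rings which are generated by their unit and have non-Hausdorff constructible spectrum. These 2-rings are not rational.
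\end{remark}

\subsection{Inseparable rational points}

We now use $L$ to produce prescribed pairs of limits. Let $C=\prod_\cU\overline{\bF}_p$, an uncountable algebraically closed field of characteristic zero. Let $H$ be the henselization of $C[s,t]$ at the origin. Likewise, let $H_s$ and $H_t$ be the henselizations of $C[s]$ and $C[t]$ at the origin. They are discrete valuation rings which map to $H$, and these maps induce isomorphisms $H_s\cong H/(t)$ and $H_t\cong H/(s)$.

\begin{lemma}\label{lem:H}
There is a map of $\bE_\infty$-rings $H\to L$ such that $L\otimes_H\kappa(\fr)\neq0$ for $\fr=(s)$ and for $\fr=(t)$.
\end{lemma}

\begin{proof}
The discrete ring
\[
O=\prod\nolimits_\cU\overline{\bF}_p[s,t]/(s^p,t^p)
\]
maps to $\pi_0L$. It is local with residue field $C$. It is henselian, because simple roots of monic polynomials can be lifted in each factor. The map $C[s,t]\to O$ therefore extends to $H$, and we obtain a ring homomorphism $H\to\pi_0L$.

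Choose a transcendence basis $\Xi$ of $C$ over $\bQ$. The polynomial ring $\bQ[\Xi,s,t]$ is a free rational $\bE_\infty$-ring, so its homomorphism to $\pi_0L$ lifts to $L$. The ring $H$ is a filtered colimit of \'etale algebras over this polynomial ring. Spaces of maps out of an \'etale algebra are discrete and are computed on $\pi_0$ \cite[Section~7.5.4]{HA}, so the lift extends to $H$.

Finally, $\kappa((s))=(H/s)[t^{-1}]$ and $\kappa((t))=(H/t)[s^{-1}]$. The last claim is thus Lemma~\ref{lem:axes}.
\end{proof}

\begin{proposition}\label{prop:inseparable}
Let $R$ be a compact $\bS$-algebra with a map to a discrete ring $A$, and let $\varphi\colon A\to H$ be a ring homomorphism. Put $\fp=\varphi^{-1}((t))$ and $\fq=\varphi^{-1}((s))$. Then $[\fp]$ and $[\fq]$ are inseparable in $\Sc(R)$.
\end{proposition}

\begin{proof}
By compactness, the composite $R\to A\to H\to L$ factors through $\prod_{p\in S}L_p$ for some $S\in\cU$. This exhibits $L$ as an ultraproduct of Nullstellensatzian $R$-algebras. The non-zero $R$-algebra $L\otimes_H\kappa((t))$ receives maps from both $L$ and $\kappa(\fp)$. Hence $Z(L)$ meets $Z(\kappa(\fp))=\{[\fp]\}$. In the same way $[\fq]\in Z(L)$, and we conclude by Lemma~\ref{lem:limits}.
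\end{proof}

The homomorphisms $\varphi$ will come from the following standard fact about arcs.

\begin{lemma}\label{lem:arc}
Let $A$ be a finitely generated discrete $\bQ$-algebra, let $a\colon A\to C$ be a homomorphism, and let $\fp\subseteq\ker(a)$ be a prime. There is a homomorphism $\gamma\colon A\to H_s$ with kernel $\fp$ which reduces to $a$ modulo $s$.
\end{lemma}

\begin{proof}
We may assume that $\fp=0$. Put $\fm=\ker(a)$. If $\fm=0$, take $\gamma=a$. Otherwise, the normalized blow-up of $\fm$ provides a discrete valuation ring $V$ in $\operatorname{Frac}(A)$ which dominates $A_\fm$, and whose residue field $k_V$ is finitely generated of transcendence degree $\dim A-1$.

Lift a transcendence basis of $k_V$ to $V$. The lifts generate a subfield $K\subseteq V$. Sending $s$ to a uniformizer gives a local map $K[s]_{(s)}\to V$ which is finite on fraction fields. As we are in characteristic zero, $V$ is a localization of a finite $K[s]_{(s)}$-algebra. It is unramified, and hence a localization of an \'etale algebra.

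Extend the embedding $\kappa(\fm)\to C$ given by $a$ to $k_V$. Since $H_s$ is henselian, the resulting map $K[s]_{(s)}\to H_s$ extends to a local map $V\to H_s$ which induces this embedding of $k_V$. It is injective because the uniformizer has non-zero image. Its restriction to $A$ is the desired $\gamma$.
\end{proof}

\begin{corollary}\label{cor:specialization}
Let $R$ be a compact $\bS$-algebra with a map to a finitely generated discrete $\bQ$-algebra $A$. For primes $\fp\subseteq\fq$ of $A$, the points $[\fp]$ and $[\fq]$ are inseparable in $\Sc(R)$.
\end{corollary}

\begin{proof}
Choose $a\colon A\to C$ with kernel $\fq$. Take $\gamma$ as in Lemma~\ref{lem:arc}, and apply Proposition~\ref{prop:inseparable} to the composite $A\to H_s\to H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmx:free}]
Write $R=\bS\{x_1,\dots,x_n\}$ and $A=\bQ[x_1,\dots,x_n]$.

Suppose that $\fp+\fq\neq(1)$, and choose $a\colon A\to C$ vanishing on $\fp+\fq$. Lemma~\ref{lem:arc} gives lifts $\gamma\colon A\to H_s$ and $\gamma'\colon A\to H_t$ of $a$ with kernels $\fp$ and $\fq$. Define $\varphi\colon A\to H$ by
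\[
\varphi(x_i)=\gamma(x_i)+\gamma'(x_i)-a(x_i).
\]
It reduces to $\gamma$ modulo $t$ and to $\gamma'$ modulo $s$. By Proposition~\ref{prop:inseparable}, the points $[\fp]$ and $[\fq]$ are inseparable.

Now suppose that $\fp+\fq=(1)$. Clearing denominators, we find $f\in\fp$ and $g\in\fq$ in $\pi_0R=\bZ[x_1,\dots,x_n]$ whose sum is a positive integer $N$. Consider the closed sets
\[
Z_1=Z(R[f^{-1}])\cup\bigcup_{p\mid N}Z(R\otimes\bF_p),\qquad Z_2=Z(R[g^{-1}]).
\]
If neither $f$ nor $g$ is invertible in a Nullstellensatzian $R$-algebra, then $N$ is nilpotent there, so the characteristic divides $N$. By Lemma~\ref{lem:basic}, the sets $Z_1$ and $Z_2$ therefore cover $\Sc(R)$. Since $[\fp]\notin Z_1$ and $[\fq]\notin Z_2$, their complements are disjoint neighbourhoods of the two points.

The last assertion follows because every $[\fp]$ is inseparable from $[(0)]$.
\end{proof}

\part{Geometric Points in Bounded Characteristic}

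\section{The Nilpotence Exponent}\label{sec:exponent}

Let $p$ be an odd prime. The main result of this section is:

\begin{proposition}\label{prop:kill}
If $B$ is a non-zero $\bF_p$-algebra and $x\in\pi_0B$ is nilpotent, then $B\mm x^p\neq0$.
\end{proposition}

We first explain how it determines the exponent.

\begin{proof}[Proof of Theorem~\ref{thmx:exponent}]
For (a), Lemma~\ref{lem:basic} shows that $x$ is nilpotent and that $L\otimes\bF_p\neq0$. By Proposition~\ref{prop:kill}, the class $x^p$ vanishes in the non-zero $L$-algebra $(L\otimes\bF_p)\mm x^p$. It therefore vanishes in $L$, again by Lemma~\ref{lem:basic}. For (b), take the image of $s$ in a Nullstellensatzian $T_p$-algebra.
\end{proof}

\subsection{The free algebra on one generator}

Put $P=\bF_p\{z\}$, augmented by $z\mapsto0$. Then $B\mm x^p=B\otimes_P\bF_p$, so we need to understand $\bF_p$ as a $P$-module. We use two computations from \cite{CLM}; see also \cite{Lawson}.

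First, $\pi_*P$ is the free graded-commutative algebra on a countable set $\mathcal G$, described recursively as follows \cite[Chapter~I]{CLM}. It contains $z$. For $w\in\mathcal G$ and $\epsilon\in\{0,1\}$, it contains $\beta^\epsilon Q^iw$ provided that $2i>|w|$ and, in case $w=\beta^{\epsilon'}Q^{i'}w'$, that $i\leq pi'-\epsilon'$.

Second, for a class $y$ of odd positive degree, write
\[
\xi y=Q^{(|y|+1)/2}y,\qquad \zeta y=\beta Q^{(|y|+1)/2}y.
\]
Let $F_y$ be the free $\bE_2$-$\bF_p$-algebra on $y$. Its homotopy ring is $H_*(\Omega^2S^{|y|+2};\bF_p)$. The map to the free $\bE_\infty$-algebra on $y$ identifies this ring with the free graded-commutative algebra on the classes $\xi^ky$ and $\zeta\xi^ky$ for $k\geq0$ \cite[Chapter~III]{CLM}.

\begin{lemma}\label{lem:partition}
There are subsets $\mathcal Y,\mathcal E\subseteq\mathcal G$, consisting of classes of odd and of even degree respectively, such that
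\[
\mathcal G=\mathcal E\sqcup\coprod_{y\in\mathcal Y}\{\xi^ky,\ \zeta\xi^ky: k\geq0\}.
\]
\end{lemma}

\begin{proof}
Let $y=\beta^\epsilon Q^iw\in\mathcal G$ have odd degree $|w|+2i(p-1)-\epsilon$. The classes $\xi y$ and $\zeta y$ belong to $\mathcal G$ as soon as $(|y|+1)/2\leq pi-\epsilon$, that is, $|w|+1+\epsilon\leq2i$. This follows from $2i>|w|$, because $|w|$ is even when $\epsilon=1$. Thus $\xi$ is an injective, degree-raising self-map of the set of odd generators. Let $\mathcal Y$ consist of the odd generators outside its image, and let $\mathcal E$ consist of the even generators which are not of the form $\zeta y$.
\end{proof}

A \emph{pointed} $P$-module is a module $M$ with a map $P\to M$. For $y\in\mathcal Y$ and $g\in\mathcal E$ we have the pointed modules
\[
M_y=P\otimes_{F_y}\bF_p,\qquad M_g=P/g.
\]
Here $F_y\to P$ classifies $y$, and $F_y$ is augmented through $P$. Enumerate all of these modules as $M_1,M_2,\dots$, and put $N_j=M_1\otimes_P\dots\otimes_PM_j$. The pointings give maps $N_j\to N_{j+1}$.

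\begin{lemma}\label{lem:colimit}
There is an equivalence of pointed $P$-modules $\colim_jN_j\simeq\bF_p$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:partition}, the ring $\pi_*P$ is the tensor product over $\bF_p$ of the algebras $\pi_*F_y$ and $\bF_p[g]$. Each $\pi_*M_i$ is obtained by replacing one of these factors by $\bF_p$. The K\"unneth spectral sequence then shows that $\pi_*N_j$ is obtained by replacing the first $j$ factors by $\bF_p$. So the homotopy of the colimit is $\bF_p$, generated by the pointing.

Each $M_i$ has a pointed map to the $P$-algebra $\bF_p$. Multiplying these gives compatible pointed maps $N_j\to\bF_p$. The induced map on the colimit is an isomorphism on homotopy groups.
\end{proof}

The next lemma is well known.

\begin{lemma}\label{lem:koszul}
Let $B$ be a non-zero $\bF_p$-algebra and let $g_1,\dots,g_m\in\pi_*B$ be nilpotent classes of even degree. Then the pointing of $K=B/g_1\otimes_B\dots\otimes_BB/g_m$ is not null.
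\end{lemma}

\begin{proof}
We claim that an even class $g$ acts as zero on $B/g$. It suffices to treat the free $\bF_p$-algebra on $g$, graded by weight with $g$ in weight one. Multiplication by $g$ vanishes on the bottom cell of $B/g$, so it is determined by a homotopy class of $B/g$ of weight two. As $p$ is odd and $g$ is even, the homotopy of $B$ in weight two is spanned by $g^2$. Hence $B/g$ vanishes in weight two, which proves the claim.

It follows that each $g_i$ acts as zero on $K$. The map $K\to K\otimes_BK$ induced by the pointing is therefore split injective, and a null pointing would force $K=0$. But the cofiber of a nilpotent self-map of a non-zero module is non-zero, so $K\neq0$ by induction on $m$.
\end{proof}

\subsection{Killing a $p$-th power}

\begin{proof}[Proof of Proposition~\ref{prop:kill}]
For an even class $b\in\pi_*B$, the Cartan formulas give
\[
Q^{i}(b^p)=\begin{cases}(Q^{i/p}b)^p&\text{if }p\mid i,\\ 0&\text{otherwise,}\end{cases}
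\qquad\qquad \beta Q^i(b^p)=0.
\]
In particular, $b^{p^k}=0$ implies $(Q^ib)^{p^k}=0$. The set of $p$-th powers of even nilpotent classes is thus preserved by all $Q^i$ and annihilated by all $\beta Q^i$. Every odd element of $\mathcal G$ involves a Bockstein. Hence the map $P\to B$ classifying $x^p$ sends each $y\in\mathcal Y$ to zero and each $g\in\mathcal E$ to a nilpotent class.

Suppose that $B\otimes_P\bF_p=0$. By Lemma~\ref{lem:colimit}, the pointing $B\to B\otimes_PN_j$ is null for some $j$. For $y\in\mathcal Y$, the $\bE_2$-algebra map $F_y\to B$ sends the generator to zero, so it factors through the augmentation of $F_y$. Consequently the pointing of
\[
B\otimes_PM_y\simeq B\otimes_{F_y}\bF_p
\]
has a $B$-linear retraction. Applying these retractions, we remove all factors $M_y$ from $B\otimes_PN_j$. What remains is a Koszul complex on finitely many even nilpotent classes, and its pointing is null. This contradicts Lemma~\ref{lem:koszul}.
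\end{proof}

\section{The Comparison Map}\label{sec:comparison}

By Lemma~\ref{lem:basic}, the nilradical is the only prime ideal of $\pi_0L$ when $L$ is Nullstellensatzian. For a ring $A$, define
\[
\rho_A\colon\Sc(A)\to\Spec(\pi_0A)
\]
by sending $[L]$ to the preimage of this ideal. The map is well defined: if an element of $\pi_0A$ is nilpotent in $L$ and invertible in $L'$, then $L\otimes_AL'=0$.

The characteristics not covered by Theorem~\ref{thmx:exponent} are handled by known results.

\begin{theorem}[{\cite[Theorem~A]{BSY}, \cite[Proposition~4.16]{Riedel}}]\label{thm:fields}
If $L$ is a Nullstellensatzian algebra over $\bQ$ or over $\bF_2$, then $\pi_*L$ is a graded field.
\end{theorem}

The same holds for any Nullstellensatzian $L$ of characteristic $2$. Indeed, by Lemma~\ref{lem:basic} the ring $\pi_*L$ embeds in the homotopy of a Nullstellensatzian $\bF_2$-algebra, so its homogeneous non-units, which are nilpotent, vanish.

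\begin{proof}[Proof of Theorem~\ref{thmx:comparison}]
(a)$\implies$(b). Choose $N\geq1$ at least as large as every prime in $\cP(R)$. By Lemma~\ref{lem:basic}, a Nullstellensatzian $R$-algebra $L$ is rational, has characteristic $2$, or has characteristic in $\cP(R)$. By Theorems~\ref{thm:fields} and~\ref{thmx:exponent}, every non-unit of $\pi_0L$ has vanishing $N$-th power.

Let $f\in\pi_0A$. A point $[L]$ lies in $Z(A\mm f^N)$ if and only if $f^N=0$ in $\pi_0L$. One direction follows from Lemma~\ref{lem:basic}(a), and the other by choosing a null-homotopy. Therefore
\[
\rho_A^{-1}(D(f))=Z(A[f^{-1}])\qquad\text{and}\qquad\rho_A^{-1}(V(f))=Z(A\mm f^N).
\]
These two closed sets are complementary, so both are open. This proves (b).

(b)$\implies$(c). The constructible topology refines the Zariski topology.

(c)$\implies$(a). Suppose that $\cP(R)$ is infinite. In the proof of Theorem~\ref{thmx:main}, the points $[L_p]$ lie in $\rho_A^{-1}(V(x))$, whereas their limit $[L']$ does not. So this set is not closed.
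\end{proof}

\begin{remark}\label{rem:empty}
Suppose that $\cP(R)$ is empty, and let $A$ be an $R$-algebra. By Theorem~\ref{thm:fields}, the homotopy ring of every Nullstellensatzian $A$-algebra is a graded field, and this property passes to ultraproducts. Example~\ref{ex:fields} and Lemma~\ref{lem:limits} show that ultrafilters on $\Sc(A)$ have unique limits. Hence $\Sc(A)$ is Hausdorff.
\end{remark}

\end{document}
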